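\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Sn}{\mathrm{S}_n}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Derived autoequivalences of Hilbert schemes of points]
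{Derived autoequivalences of Hilbert schemes of points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a surface with ample or anti-ample canonical bundle and for every $n$, we show that the group of derived autoequivalences of the Hilbert scheme of $n$ points is the direct product of the natural autoequivalences and a group which does not depend on the surface. For weak Fano surfaces and minimal surfaces of general type there is a similar decomposition, in which the only additional datum is the Dynkin diagram of the $(-2)$-curves. We also prove a derived form of the Boissi\`ere--Sarti criterion: in the ample and anti-ample cases, an autoequivalence commutes with the sign involution if and only if it is natural up to this involution. The same argument determines all autoequivalences of the quotient of a power of the surface by a group of even permutations.
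\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a smooth complex projective surface and let $n \geq 2$. We write $X^{[n]}$ for the Hilbert scheme of $n$ points and $X^{(n)}$ for the symmetric product, and we use the McKay correspondence \cite{BKR, Hai} to identify
\[ \Db(X^{[n]}) = \Db([X^n/\Sn]). \]
Shifts, line bundles on $X^{(n)}$ and automorphisms of $X^{(n)}$ act on this category. We call the elements of the resulting group
\[ \Nat(X,n) = \BZ \times \bigl( \Pic X^{(n)} \rtimes \Aut X^{(n)} \bigr) \]
the \emph{natural} autoequivalences. This paper is about the others.

The corresponding problem for automorphisms is now well understood. Belmans, Oberdieck and Rennemo \cite{BOR} proved that if $X$ is weak Fano or of general type, then all automorphisms of $X^{[n]}$ come from $X$, with a single exception when $n=2$ and $X$ is a product of curves. Bansal, Sarkar and Vats \cite{BSV} classified the surfaces for which $X^{[n]}$ has a non-natural automorphism preserving the diagonal. Sarkar \cite{Sar} showed that the diagonal is always preserved unless $X$ is a K3 or an abelian surface.

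The introduction of \cite{BOR} asks for a description of $\Aut \Db(X^{[n]})$. The theorem of Bondal and Orlov \cite{BO} never applies here, because the Hilbert--Chow morphism is crepant. In fact Krug \cite{Kr1, Kr2} constructed non-standard autoequivalences for every $X$ and every $n$. For $n \leq 3$ and $\omega_X^{\pm 1}$ ample he also conjectured a set of generators \cite{Kr2}. These constructions bound the group from below. Our results hold for all $n$ and constrain arbitrary autoequivalences.

Consider the skew group ring
\[ \Lambda_n = \BC[x_1,y_1, \ldots, x_n,y_n] \rtimes \Sn. \]
Let $G_n$ be the group of two-sided tilting complexes over $\Lambda_n$ which induce the identity on its centre, taken up to isomorphism and shift.

\begin{thm} \label{thm1}
Let $X$ be a smooth projective surface such that $\omega_X$ or $\omega_X^{-1}$ is ample. Then for every $n \geq 2$,
\[ \Aut \Db(X^{[n]}) \cong \Nat(X,n) \times G_n. \]
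\end{thm}

Thus the plane, a cubic surface and a fake projective plane all give the same non-natural autoequivalences. Each of these is determined by its germ at one point of the small diagonal. The group $G_n$ contains Krug's twists, as well as the tensor product with $\CO(E/2)$, where $E \subset X^{[n]}$ is the exceptional divisor.

The second result allows $(-2)$-curves. If $\omega_X$ or $\omega_X^{-1}$ is nef and big, then the $(-2)$-curves of $X$ form a Dynkin diagram of type ADE, possibly empty or disconnected. We write $\overline{X}$ for the surface obtained by contracting them.

\begin{thm} \label{thm2}
Let $X$ be weak Fano or minimal of general type, with Dynkin diagram $\sD$. Then
\[ \Aut \Db(X^{[n]}) \cong K_n(\sD) \rtimes \Bigl( \BZ \times \bigl( \Cl \overline{X}^{(n)} \rtimes \Aut \overline{X}^{(n)} \bigr) \Bigr), \]
where the group $K_n(\sD)$ depends only on $n$ and $\sD$.
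\end{thm}

It remains to recognize the natural autoequivalences. For K3 surfaces, Boissi\`ere and Sarti \cite{BS} characterized the natural automorphisms as those which preserve $E$. The literal analogue of this criterion is useless for derived categories, since every element of $G_n$ preserves the subcategory of objects supported on $E$. The right replacement for $E$ is the \emph{sign involution}
\[ \iota = (-) \otimes \sgn \in \Aut \Db([X^n/\Sn]), \]
which agrees with $(-) \otimes \CO(E/2)$ away from the diagonal.

\begin{thm} \label{thm3}
Let $X$ be a smooth projective surface and let $\Phi \in \Aut \Db(X^{[n]})$. Assume that $\omega_X$ or $\omega_X^{-1}$ is ample, or more generally that $\Phi$ commutes with tensoring by the pullback of an ample line bundle on $X^{(n)}$. Then $\Phi$ commutes with $\iota$ if and only if $\Phi$ or $\iota \circ \Phi$ is natural.
\end{thm}

The sign character is therefore responsible for all non-natural autoequivalences. When it is trivial, they disappear.

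\begin{thm} \label{thm4}
Let $X$ be a smooth projective surface such that $\omega_X$ or $\omega_X^{-1}$ is ample, and let $W \subset \mathrm{A}_n$ be any group of even permutations. Then
\[ \Aut \Db([X^n/W]) = \BZ \times \bigl( \Pic [X^n/W] \rtimes \Aut (X^n/W) \bigr). \]
\end{thm}

We do not find generators for $G_n$, so we do not close the problem raised in \cite{BOR}. For $\omega_X^{\pm 1}$ ample, Theorem~\ref{thm1} reduces it to a question about one explicit algebra for each $n$. The expected answer is the following.

\begin{question}
Is $G_n$ generated by $\iota$ and by the window equivalences of Halpern-Leistner and Sam \cite{HLS} for the Hilbert scheme of the affine plane?
\end{question}

Several ideas below have precedents. The reduction to the canonical model follows \cite{BO, Kaw, Toda}, and is the derived form of the first step of \cite{BOR}. For a surface with $A_k$-configurations, Ishii and Uehara \cite{IU} described the autoequivalences in terms of local contributions. Kaplan and Schedler \cite{KS} organized crepant resolutions into a constructible sheaf, and we treat Fourier--Mukai kernels in the same spirit. The linearization of a rigid object in Section~\ref{section_sign} is modelled on \cite{Pol}. Ito and Olander \cite{IO} extended Bondal--Orlov reconstruction to stacks and computed the autoequivalences of some stacky surfaces.

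\section{Preliminaries} \label{section_preliminaries}
All functors are derived. Let $Q$ be a complex analytic space with quotient singularities and let $Q^\circ$ be its smooth locus. Locally $Q = M/\Gamma$, where $M$ is a manifold and the finite group $\Gamma$ acts freely outside a subset of codimension at least $2$. These charts define an orbifold $\CQ$ with coarse space $Q$. The preimage $M^\circ \subset M$ of $Q^\circ$ is the locus where $\Gamma$ acts freely. Open embeddings of such spaces lift uniquely to their orbifolds. If $Y$ is a smooth surface and $W \subset \Sn$, then the orbifold of $Y^n/W$ is $[Y^n/W]$.

A \emph{local kernel} on $Q$ is a bounded complex $P$ with coherent cohomology on $\CQ \times \CQ$ whose support lies over the diagonal of $Q$. In a chart, it is a $\Gamma \times \Gamma$-equivariant complex on $M \times M$ supported on the union of the graphs of the elements of $\Gamma$. This union is finite over both factors. Hence local kernels can be convolved, and convolution commutes with restriction to open subsets of $Q$. We write $P \star P'$ for the convolution. Its unit $\one$ is, in a chart, the direct sum of the structure sheaves of the graphs. We define
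\[ K(Q) = \{ \text{invertible local kernels } P \text{ such that } P|_{Q^\circ} \cong \one \} / \cong. \]
This is a group, and an open embedding $f \colon U \to Q$ induces a homomorphism $f^* \colon K(Q) \to K(U)$. We write $P_z$ for the germ of $P$ at $z \in Q$, that is, its class in $\varinjlim_{U \ni z} K(U)$.

In a chart, $p_{1*}P$ will denote the pushforward along $p_1 \colon M \times M \to M$, with no invariants taken. It is a perfect complex on $M$.

\begin{lemma} \label{lemma_flat}
Let $P$ be a local kernel with $P|_{Q^\circ} \cong \one$. Suppose that $Q$ is covered by charts in which $p_{1*}P$ is a vector bundle in degree $0$. Then $P \cong \one$.
\end{lemma}
\begin{proof}
On sheaves supported on the union of the graphs, $p_{1*}$ is exact and faithful. Hence $P$ is a sheaf. Let $j \colon Q^\circ \times \CQ \to \CQ \times \CQ$ be the inclusion. As $M \setminus M^\circ$ has codimension at least $2$, Hartogs' theorem shows that $P \to j_*j^*P$ becomes an isomorphism after applying $p_{1*}$; here $j_*$ is underived. So this map is an isomorphism. The same holds for $\one$, and $j^*P \cong j^*\one$.
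\end{proof}

\begin{lemma} \label{lemma_glue}
\begin{enumerate}
\item[(a)] Two elements of $K(Q)$ which have the same germ at every point are equal.
\item[(b)] Let $Q = U_1 \cup \dots \cup U_r$ be an open cover and let $P_i \in K(U_i)$ agree on the overlaps. Then the $P_i$ are the restrictions of an element of $K(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Lemma~\ref{lemma_flat} to the quotient of the two elements.

For (b), by induction and (a) we may assume $r=2$. Choose trivializations $\theta_i$ of $P_i$ over $U_i^\circ$, and an isomorphism $c \colon P_1 \to P_2$ over $U = U_1 \cap U_2$. Then $\theta_2 c \theta_1^{-1}$ is an invertible function on $U^\circ$. It extends to an invertible function on the normal space $U$, and after dividing $c$ by it we may assume $\theta_2 c = \theta_1$. Glue $P_1$ and $P_2$ along $c$ by the Mayer--Vietoris triangle and extend by zero. We obtain a local kernel $P$. Over $Q^\circ$ it is a sheaf, which is trivialized by the $\theta_i$. In the same way the $P_i^{-1}$ glue to a local kernel $P'$. By Lemma~\ref{lemma_flat}, both $P \star P'$ and $P' \star P$ are isomorphic to $\one$.
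\end{proof}

The definitions and Lemma~\ref{lemma_flat} apply equally to algebraic varieties. If $Q$ is projective, the algebraic and analytic groups $K(Q)$ coincide. Indeed, analytification is an equivalence on bounded coherent complexes on $\CQ \times \CQ$ \cite{PY}, and it respects convolution. Moreover, an algebraic line bundle on $Q^\circ$ extends to $\CQ$. If it is analytically trivial on $Q^\circ$, then its extension is trivial by Hartogs' theorem and GAGA.

For projective $Q$, a theorem of Kawamata \cite[Theorem~1.1]{Kaw} states that every exact autoequivalence of $\Db(\CQ)$ has the form
\[ \Phi_P = p_{2*}(p_1^*(-) \otimes P), \]
with a kernel $P \in \Db(\CQ \times \CQ)$ that is unique up to isomorphism. We therefore regard $K(Q)$ as a subgroup of $\Aut \Db(\CQ)$. Another subgroup is
\[ \Std(Q) = \BZ \times (\Pic \CQ \rtimes \Aut Q), \qquad \text{where } \Pic \CQ = \Pic Q^\circ = \Cl Q. \]

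\section{The basic strategy} \label{section_strategy}
We outline the proofs of Theorems~\ref{thm1} and~\ref{thm3} when $\omega_X^{\pm 1}$ is ample.

\vspace{5pt}
\noindent \emph{Step 1.} (Reduction to local kernels)
An autoequivalence commutes with the Serre functor, so it acts on the (anti)canonical model $X^{(n)}$. After composing with an element of $\Std(X^{(n)})$, it lies in $K(X^{(n)})$. For automorphisms the argument would end here, since an automorphism which is generically the identity is the identity. For kernels this is false.

\vspace{5pt}
\noindent \emph{Step 2.} (Rigidity)
By Lemma~\ref{lemma_flat}, the triviality of a kernel is detected by the local freeness of a complex, which is an open condition. It follows that the pullback of a kernel along an open embedding does not change when the embedding is deformed.

\vspace{5pt}
\noindent \emph{Step 3.} (Transport)
A point of $X^{(n)}$ involves only a finite subset of $X$. A neighbourhood of this subset can be embedded in any other surface $Y$, and all such embeddings are deformations of each other. Pulling back along them and gluing gives $K(Y^{(n)}) \cong K(X^{(n)})$.

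\vspace{5pt}
\noindent \emph{Step 4.} (Weights)
We may now take $X = \p^2$, where every kernel is equivariant for $\SL_2$. We apply the functor to the skyscraper sheaves at a fixed point of the small diagonal, and compute the highest weight which occurs in the $\Ext$ groups between their images. If the functor commutes with $\iota$, this weight is too large unless the images are again shifts of skyscraper sheaves. In that case the kernel is trivial.

\section{The general case} \label{section_general}

\subsection{Reduction to local kernels}
\begin{prop} \label{prop_reduction}
Let $Q$ be a projective variety with quotient singularities. The groups $K(Q)$ and $\Std(Q)$ generate a semidirect product
\[ K(Q) \rtimes \Std(Q) \subset \Aut \Db(\CQ). \]
It contains every autoequivalence which commutes with tensoring by an ample line bundle on $Q$. If the canonical divisor of $Q$ is ample or anti-ample, it is the whole group.
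\end{prop}
\begin{proof}
By the definition of $K(Q)$, it is normalized by $\Std(Q)$. An element of $\Std(Q)$ is determined by its restriction to $Q^\circ$, so the two subgroups intersect trivially.

Let $\Phi$ commute with $(-) \otimes L$, where $L$ is ample. By the uniqueness of kernels, the kernel of $\Phi$ commutes with the kernel $\one_L$ of $(-) \otimes L$. Conjugation therefore defines an automorphism $\alpha$ of the graded ring
\[ \bigoplus_{m \geq 0} \Hom(\one, \one_L^{\star m}) = \bigoplus_{m \geq 0} \mathrm{H}^0(Q, L^{\otimes m}). \]
For a homogeneous element $s$ and an object $A$, the functor $\Phi$ takes the morphism $s \colon A \to A \otimes L^{\otimes m}$ to the morphism $\alpha(s) \colon \Phi A \to \Phi A \otimes L^{\otimes m}$. The first is an isomorphism exactly when $s$ has no zero on the support of $A$, and likewise for the second. Hence $\Phi$ moves supports in $Q$ by the automorphism of $Q$ which corresponds to $\alpha$. After composing with the inverse of this automorphism, we may assume that $\Phi$ preserves supports in $Q$. Then the kernel $P$ of $\Phi$ and the kernel of $\Phi^{-1}$ are local.

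For $z \in Q^\circ$ the object $\Phi(\CO_z)$ is supported at $z$, has only scalar endomorphisms, and has no self-extensions of negative degree. It is therefore a shift of $\CO_z$ \cite[Lemma~4.5]{Huy}. So over $Q^\circ$ all derived fibres of $p_{1*}P$ are one-dimensional, and $p_{1*}P$ is a shifted line bundle. It follows that $P|_{Q^\circ}$ is a shifted line bundle on the graph of a morphism, and this morphism is the identity because $P$ is local. The line bundle extends to $\CQ$. After composing with its inverse and a shift, we have $P \in K(Q)$.

Finally, every autoequivalence commutes with the Serre functor, and hence with tensoring by any power of $\omega_{\CQ}$. Under the last hypothesis, one of these powers is the pullback of an ample line bundle on $Q$.
\end{proof}

\subsection{Rigidity}
Let $S$ be a complex manifold, and let $U$ and $Q$ be analytic spaces with quotient singularities. By a \emph{family of open embeddings} $f_s \colon U \to Q$ we mean an open embedding $S \times U \to S \times Q$ over $S$.

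\begin{prop} \label{prop_rigidity}
Let $f_s \colon U \to Q$ be a family of open embeddings, let $P \in K(Q)$ and let $u \in U$. Then the germ $(f_s^*P)_u$ is a locally constant function of $s$.
\end{prop}
\begin{proof}
Fix $s_0 \in S$ and put
\[ R_s = f_s^*P \star (f_{s_0}^*P)^{-1} \in K(U). \]
Choose charts $M$ and $M'$ centred at $u$ and at $f_{s_0}(u)$, and let $\tilde{u} \in M$ be the point over $u$. After shrinking $S$ and $M$, the family lifts to an equivariant open embedding $S \times M \to S \times M'$ over $S$, with fibres $\tilde{f}_s$. Pull back $P$ along
\[ S \times M \times M \to M' \times M', \qquad (s,a,b) \mapsto (\tilde{f}_s(a), \tilde{f}_s(b)), \]
and convolve over $S$ with the constant family $(f_{s_0}^*P)^{-1}$. We obtain a complex on $S \times M \times M$ whose support is finite over $S \times M$ and whose derived restriction to the fibre over $s$ is $R_s$.

Its pushforward $C$ to $S \times M$ is a perfect complex which restricts to $p_{1*}R_s$ on $\{s\} \times M$. Since $R_{s_0} \cong \one$, the derived fibre of $C$ at $(s_0,\tilde{u})$ lies in degree $0$. Hence $C$ is a vector bundle near this point. For $s$ close to $s_0$, Lemma~\ref{lemma_flat} now shows that $R_s$ is trivial near $u$.
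\end{proof}

\subsection{Transport between surfaces}
Fix a subgroup $W \subset \Sn$. Let $X$ and $Y$ be connected analytic surfaces which are smooth apart from finitely many quotient singularities. Suppose we are given an isomorphism $\gamma$ from a neighbourhood of $\mathrm{Sing}\, X$ onto a neighbourhood of $\mathrm{Sing}\, Y$. If both surfaces are smooth, $\gamma$ is the empty map.

Let $V \subset X$ be open, not necessarily connected. We call an open embedding $\varphi \colon V \to Y$ \emph{admissible} if it coincides with $\gamma$ near every singular point of $V$. It induces an open embedding $V^n/W \to Y^n/W$, which we also denote by $\varphi$. The \emph{support} of a point of $X^n/W$ is the finite subset of $X$ formed by its coordinates. Every finite subset of $X$ has a neighbourhood with an admissible embedding. Moreover, its smooth points can be sent to any prescribed distinct smooth points of $Y$.

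\begin{lemma} \label{lemma_independent}
Let $P \in K(Y^n/W)$ and $z \in X^n/W$. The germ $(\varphi^*P)_z$ is the same for all admissible embeddings $\varphi$ defined near the support of $z$.
\end{lemma}
\begin{proof}
Let $x_1, \ldots, x_k$ be the distinct smooth points in the support. Suppose first that $\varphi$ and $\varphi'$ take the same value $y_i$ at each $x_i$. Choose coordinates on $Y$ centred at $y_i$. For $s \in \BC$ put
\[ \varphi_s = (1-s)\varphi + s\varphi' \]
near $x_i$, and put $\varphi_s = \gamma$ near the singular points of the support. The Jacobian of $\varphi_s$ at $x_i$ is a polynomial in $s$ which does not vanish at $0$ or $1$. Let $S \subset \BC$ be the complement of the zeros of these $k$ polynomials. Locally on $S$, the $\varphi_s$ form a family of open embeddings of a small neighbourhood of the support of $z$. By Proposition~\ref{prop_rigidity}, the germ $(\varphi_s^*P)_z$ is locally constant on $S$. As $S$ is connected, we get $(\varphi^*P)_z = (\varphi'^*P)_z$.

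The germ thus depends only on the point $(y_1, \ldots, y_k)$ of the ordered configuration space of the smooth locus of $Y$. We can compose $\varphi$ with independent small translations in coordinates around the $y_i$. Applying Proposition~\ref{prop_rigidity} to this family shows that the dependence is locally constant. Since the configuration space is connected, the lemma follows.
\end{proof}

\begin{cor} \label{cor_continuation}
Let $X$ be a smooth connected surface and let $P \in K(X^n/W)$.
\begin{enumerate}
\item[(a)] For every automorphism $h$ of $X$ we have $h^*P = P$.
\item[(b)] If the germ of $P$ at one point of the small diagonal is trivial, then $P = \one$.
\end{enumerate}
\end{cor}
\begin{proof}
We apply Lemma~\ref{lemma_independent} with $Y=X$, and conclude by Lemma~\ref{lemma_glue}(a). For (a), compare $h$ with the identity. For (b), there is a ball $B \subset X$ such that $P$ is trivial on $B^n/W$. Given $z$, compare the identity with an embedding which takes the support of $z$ into $B$.
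\end{proof}

\begin{prop} \label{prop_transport}
Assume that $X$ is compact. There is a unique homomorphism
\[ T \colon K(Y^n/W) \to K(X^n/W) \]
such that $T(P)|_{V^n/W} = \varphi^*P$ for every admissible embedding $\varphi \colon V \to Y$. If $Y$ is also compact, then $T$ is an isomorphism. If $X$ and $Y$ are smooth, then $T$ commutes with conjugation by the line bundle $\sgn$.
\end{prop}
\begin{proof}
The sets $V^n/W$, for $V$ the domain of an admissible embedding, cover $X^n/W$, and finitely many of them suffice. By Lemma~\ref{lemma_independent} and Lemma~\ref{lemma_glue}(a), the elements $\varphi^*P$ agree on all overlaps. They glue by Lemma~\ref{lemma_glue}(b).

The remaining assertions can be checked on germs. Uniqueness and multiplicativity are then clear. If $Y$ is compact, the homomorphism defined by $\gamma^{-1}$ is inverse to $T$, because $\varphi^{-1} \colon \varphi(V) \to X$ is admissible for $\gamma^{-1}$. The last claim holds because $\varphi^* \sgn = \sgn$.
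\end{proof}

\subsection{Splitting off the natural autoequivalences}
We use two facts proved in \cite[\S4]{BOR}. For any smooth projective surface $X$, every automorphism of $X^{(n)}$ lifts to an automorphism of $X^n$. If $X$ is weak Fano or of general type, then $\Aut X^{(n)} = \Aut X$ unless $n=2$ and $X = C_1 \times C_2$ is a product of curves. In the exceptional case, $\Aut X^{(2)}$ is generated by $\Aut X$ and the involution $\tau$ induced by exchanging the two copies of $C_2$ in $X^2$.

\begin{lemma} \label{lemma_std}
For every smooth projective surface $X$ we have
\[ \Std(X^{(n)}) = \Nat(X,n) \times \langle \iota \rangle. \]
\end{lemma}
\begin{proof}
Let $N$ be an $\Sn$-equivariant line bundle on $X^n$. A transposition acts on the fibres of $N$ over its connected fixed locus by a constant sign. This sign is the same for all transpositions, since they are conjugate. All stabilizers are generated by transpositions, so exactly one of $N$ and $N \otimes \sgn$ descends to $X^{(n)}$. Hence
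\[ \Pic [X^n/\Sn] = \Pic X^{(n)} \times \langle \sgn \rangle. \]
A lift to $X^n$ of an automorphism of $X^{(n)}$ normalizes $\Sn$, and therefore preserves its unique non-trivial character.
\end{proof}

\begin{prop} \label{prop_commute}
If $\omega_X$ or $\omega_X^{-1}$ is ample, then $\Nat(X,n)$ commutes with $K(X^{(n)})$.
\end{prop}
\begin{proof}
Let $P \in K(X^{(n)})$. Conjugation by a line bundle on $X^{(n)}$ does not change the germs of $P$, so it fixes $P$. Automorphisms of $X$ fix $P$ by Corollary~\ref{cor_continuation}(a).

It remains to treat $\tau$. Choose product coordinates at a point $x \in C_1 \times C_2$. They give coordinates $(a,b,a',b')$ on $X^2$, which we replace by
\[ a+a', \qquad b+b', \qquad u = a-a', \qquad v = b-b'. \]
For $s \in \BC^*$, consider the map which multiplies $v$ by $s$ and fixes the other three coordinates. It commutes with $\mathrm{S}_2$, so it defines the germ of an automorphism of $X^{(2)}$ at the point $2x$. This is the identity for $s=1$ and is $\tau$ for $s=-1$. By Proposition~\ref{prop_rigidity}, the kernels $\tau^*P$ and $P$ have the same germ at $2x$. They are equal by Corollary~\ref{cor_continuation}(b).
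\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
By Proposition~\ref{prop_reduction}, Lemma~\ref{lemma_std} and Proposition~\ref{prop_commute},
\[ \Aut \Db(X^{[n]}) = \Nat(X,n) \times \bigl( K(X^{(n)}) \rtimes \langle \iota \rangle \bigr). \]
By Proposition~\ref{prop_transport} the second factor is independent of $X$. To identify it with $G_n$, we take $X = \p^2$.

Let $Q = (\BC^2)^{(n)}$. Complexes of $\Lambda_n$-bimodules are kernels on the orbifold of $Q$. A two-sided tilting complex is supported over the graph of the automorphism of the centre which it induces. Hence $G_n$ is the group of invertible algebraic local kernels on $Q$, modulo shifts. As in the proof of Proposition~\ref{prop_reduction}, such a kernel is a shifted line bundle over $Q^\circ$. Since $\Pic Q^\circ = \langle \sgn \rangle$, we find
\[ G_n = K^{\mathrm{alg}}(Q) \rtimes \langle \iota \rangle, \]
where $K^{\mathrm{alg}}$ is the algebraic version of $K$.

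The restriction $K((\p^2)^{(n)}) \to K^{\mathrm{alg}}(Q)$ is injective by Corollary~\ref{cor_continuation}(b). Given $P \in K^{\mathrm{alg}}(Q)$, transport its analytification from $\BC^2$ to $\p^2$ by Proposition~\ref{prop_transport}. The result is algebraic, and its restriction $P' \in K^{\mathrm{alg}}(Q)$ is analytically isomorphic to $P$. Therefore $p_{1*}(P' \star P^{-1})$ is a vector bundle. By the algebraic version of Lemma~\ref{lemma_flat} we have $P' = P$, so the restriction is also surjective. \qed

\subsection{Proof of Theorem~\ref{thm2}}
Let $\mathcal{X}$ be the orbifold of $\overline{X}$. The McKay correspondence gives a Fourier--Mukai equivalence $\Db(X) \cong \Db(\mathcal{X})$ \cite{KV, CT}. As in \cite{Plo}, the $n$-fold external tensor powers of its kernel and of the inverse kernel give an equivalence
\[ \Db([X^n/\Sn]) \cong \Db([\mathcal{X}^n/\Sn]). \]
The stack $[\mathcal{X}^n/\Sn]$ is the orbifold of $\overline{X}^{(n)}$, whose canonical divisor is ample or anti-ample. Proposition~\ref{prop_reduction} gives
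\[ \Aut \Db(X^{[n]}) \cong K(\overline{X}^{(n)}) \rtimes \Std(\overline{X}^{(n)}). \]
Let $Y$ be another surface as in the theorem, with the same Dynkin diagram. A rational double point is determined analytically by its type, so $\overline{X}$ and $\overline{Y}$ are isomorphic near their singular sets. By Proposition~\ref{prop_transport} we have $K(\overline{X}^{(n)}) \cong K(\overline{Y}^{(n)})$. This group is $K_n(\sD)$. \qed

\section{The sign involution} \label{section_sign}
Theorems~\ref{thm3} and~\ref{thm4} both follow from the next statement, in which $\sgn$ denotes the restriction of the sign character to $W$.

\begin{prop} \label{prop_sign}
Let $X$ be a smooth projective surface and let $W \subset \Sn$. If $P \in K(X^n/W)$ commutes with $(-) \otimes \sgn$, then $P = \one$.
\end{prop}

By Proposition~\ref{prop_transport} it suffices to treat $X = \p^2$. We let $\SL_2$ act on $\p^2$ through its linear action on the affine chart $\BC^2$, and diagonally on $M = (\p^2)^n$ and on $M \times M$. These actions commute with the permutations.

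\subsection{Equivariance}
We use the following theorem of Elagin \cite{Ela}. Let a linearly reductive group $G$ act on a smooth projective variety $Z$, and let $a, p \colon G \times Z \to Z$ be the action and the projection. Then the bounded derived category of equivariant coherent sheaves is equivalent to the category of objects $A \in \Db(Z)$ equipped with an isomorphism $a^*A \cong p^*A$ that satisfies the cocycle condition.

\begin{lemma} \label{lemma_equivariant}
Every $P \in K(M/W)$ comes from an $\SL_2 \times W \times W$-equivariant complex on $M \times M$. If $P$ commutes with $(-) \otimes \sgn$, then it does so $\SL_2$-equivariantly.
\end{lemma}
\begin{proof}
Since $P$ is invertible, we have
\[ \Ext^i_{W \times W}(P,P) = \Ext^i_{W \times W}(\one,\one). \]
This space vanishes for $i<0$ and equals $\BC$ for $i=0$. By Corollary~\ref{cor_continuation}(a), $h^*P \cong P$ for all $h \in \SL_2$.

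Let $\pi \colon \SL_2 \times M \times M \to \SL_2$ be the projection and consider the perfect complex $\pi_* \mathcal{H}om(a^*P, p^*P)^{W \times W}$. Its derived fibres vanish in negative degrees and are one-dimensional in degree $0$. Hence its zeroth cohomology sheaf is a line bundle whose formation commutes with base change. As $\Pic \SL_2 = 0$, this line bundle has a nowhere vanishing section. The corresponding morphism $a^*P \to p^*P$ is non-zero on every fibre of $\pi$, and so it is an isomorphism. We normalize it to be the identity over $1 \in \SL_2$.

The failure of the cocycle condition is then an invertible function on $\SL_2 \times \SL_2$ with value $1$ at $(1,1)$. Such a function is constant, so the cocycle condition holds. The first claim follows from Elagin's theorem for $G = \SL_2 \times W \times W$.

For the second claim, the space $\Hom_{W \times W}(P \otimes p_1^*\sgn, P \otimes p_2^*\sgn)$ is one-dimensional, so $\SL_2$ acts trivially on it.
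\end{proof}

\subsection{The highest weight}
Let $V = (\BC^2)^n \subset M$ and let $o \in V$ be the origin. Let $A$ be a bounded $\SL_2 \times W$-equivariant coherent complex supported at $o$. Its total cohomology $\sH(A)$ is a finite-dimensional graded representation of $\SL_2 \times W$. For any representation, a subscript $k$ denotes the subspace of weight $k$ for the diagonal torus of $\SL_2$. The Weyl element of $\SL_2$ gives an isomorphism of graded $W$-representations
\begin{equation} \label{eq_weyl}
\sH(A)_{-k} \cong \sH(A)_k.
\end{equation}
Below, $\Hom^q_W$ denotes $W$-linear maps of degree $q$.

\begin{lemma} \label{lemma_weight}
Let $A$ and $B$ be two such complexes, and suppose that all weights of $\sH(A)$ and $\sH(B)$ lie in $[-m,m]$. Then all weights of $\Ext^*_W(A,B)$ are at most $2m+n$, and
\[ \Ext^{n+q}_W(A,B)_{2m+n} \cong \Hom^q_W \bigl( \sH(A)_m, \, \sgn \otimes \sH(B)_m \bigr). \]
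\end{lemma}
\begin{proof}
The $\Ext$ groups can be computed on $V$. The Koszul resolution of the diagonal of $V$ gives a spectral sequence of $\SL_2$-representations
\[ E_1^{p,q} = \Hom^q_W \bigl( \sH(A), \, {\textstyle\bigwedge^p} V \otimes \sH(B) \bigr) \ \Longrightarrow \ \Ext^{p+q}_W(A,B). \]
The space $V$ is the sum of two copies of the permutation representation $\BC^n$, of weights $1$ and $-1$. So the highest weight of $\bigwedge^* V$ is $n$. It occurs only on the line $\bigwedge^n \BC^n \subset \bigwedge^n V$, on which $W$ acts by $\sgn$. Hence all weights of $E_1$ are at most $2m+n$. The part of weight $2m+n$ lies in the single column $p=n$, where it equals
\[ \Hom^q_W \bigl( \sH(A)_{-m}, \, \sgn \otimes \sH(B)_m \bigr). \]
The differentials preserve the weight and change the column, so they vanish in this weight. We conclude by \eqref{eq_weyl}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_sign}}
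Let $\Phi = \Phi_P$. By Lemma~\ref{lemma_equivariant}, $\Phi$ acts on $\SL_2 \times W$-equivariant complexes and commutes there with $(-) \otimes \sgn$. The isomorphisms
\[ \Ext^*_W(A,B) \cong \Ext^*_W(\Phi A, \Phi B) \]
are $\SL_2$-equivariant. For an irreducible representation $\lambda$ of $W$, let $S_\lambda = \CO_o \otimes \lambda$, with trivial action of $\SL_2$ on the fibre. Put $A_\lambda = \Phi(S_\lambda)$. This complex is supported at $o$, and
\begin{equation} \label{eq_ext}
\Ext^*_W(A_\lambda, A_\lambda \otimes \sgn) \cong \Ext^*_W(S_\lambda, S_\lambda \otimes \sgn)
\end{equation}
as representations of $\SL_2$.

Let $m \geq 0$ be the highest weight of $\sH(A_\lambda)$. By Lemma~\ref{lemma_weight}, the part of weight $2m+n$ of the left side of \eqref{eq_ext} is, up to a shift of degree,
\begin{equation} \label{eq_end}
\Hom^*_W \bigl( \sH(A_\lambda)_m, \sH(A_\lambda)_m \bigr) \neq 0.
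\end{equation}
By the same lemma, the highest weight of the right side is $n$, and it has multiplicity $\dim \Hom_W(\lambda,\lambda) = 1$. Therefore $m=0$ and the space \eqref{eq_end} is one-dimensional. So $\sH(A_\lambda) = \sH(A_\lambda)_0$ is an irreducible representation $\lambda'$ of $W$ placed in a single degree. In other words,
\[ \Phi(S_\lambda) \cong S_{\lambda'}[k_\lambda] \]
for some integer $k_\lambda$. Since $\Phi$ is an equivalence, the map $\lambda \mapsto \lambda'$ is injective.

We claim that $k_\lambda$ does not depend on $\lambda$. Call two distinct irreducible representations $\lambda$ and $\mu$ adjacent if
\[ \Ext^1_W(S_\lambda,S_\mu) = \Hom_W(\lambda, V \otimes \mu) \neq 0. \]
This relation is symmetric because $V$ is self-dual. The resulting graph is connected, because $V$ is faithful and so every irreducible representation occurs in one of its tensor powers. If $\lambda$ and $\mu$ are adjacent, then
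\[ \Ext_W^{1+k_\mu-k_\lambda}(S_{\lambda'}, S_{\mu'}) \neq 0. \]
As $\lambda' \neq \mu'$, this forces $k_\mu \geq k_\lambda$. The claim follows by symmetry.

Consequently $\Phi(\CO_o \otimes \BC[W])$ is concentrated in one degree. Its complex of global sections is the derived fibre of $p_{1*}P$ at $o$. Hence $p_{1*}P$ is a shifted vector bundle near $o$, and the shift is zero because $P$ is generically trivial. By Lemma~\ref{lemma_flat}, the germ of $P$ at the image of $o$ is trivial. Corollary~\ref{cor_continuation}(b) now gives $P = \one$. \qed

\subsection{Proof of Theorems~\ref{thm3} and \ref{thm4}}
Let $\Phi$ be as in Theorem~\ref{thm3}. By Proposition~\ref{prop_reduction} we have $\Phi = \Phi_P \circ \Psi$ with $P \in K(X^{(n)})$ and $\Psi \in \Std(X^{(n)})$. By Lemma~\ref{lemma_std}, the functor $\Psi$ commutes with $\iota$, and one of $\Psi$ and $\iota \circ \Psi$ is natural. So $\Phi$ commutes with $\iota$ if and only if $P$ does. By Proposition~\ref{prop_sign} this happens if and only if $P = \one$, which proves Theorem~\ref{thm3}.

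If $W \subset \mathrm{A}_n$, then $\sgn$ is trivial, and Proposition~\ref{prop_sign} shows that $K(X^n/W)$ is the trivial group. Theorem~\ref{thm4} follows from Proposition~\ref{prop_reduction}. \qed

\end{document}
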